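\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Odd values of almost all multipartition functions]{Positive density of the odd values\\ of almost all multipartition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Judge, Keith, and Zanello conjectured that, for every odd $t$, the $t$-multipartition function $p_t(n)$ is odd with density $1/2$. Even positive density is open for each positive integer $t$.

We prove positive density for almost all $t$. Given $\varepsilon>0$, there is $c>0$ such that, for every large $x$ and all but $\varepsilon x$ values of $t\le x$, the function $p_t(n)$ takes each parity for at least $cx$ integers $n\le x$. For almost every 2-adic exponent $t$, both parities have positive lower logarithmic density. We prove the corresponding results for every residue class to every modulus, and we show that for typical eta-quotients with many factors the proportion of odd coefficients approaches $1/2$.

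The proofs use a symmetry of modular forms to show that the progressions on which a series does not vanish form a Kakeya set, followed by an induction on scales.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $P(q)=\prod_{i\ge1}(1-q^i)^{-1}$, and define the \emph{$t$-multipartition function} $p_t(n)$ by
$$P(q)^t=\sum_{n=0}^\infty p_t(n)q^n.$$
Thus $p_1(n)=p(n)$ counts the partitions of $n$. Let $\delta_t$ be the natural density, when it exists, of the integers $n$ for which $p_t(n)$ is odd. Parkin and Shanks \cite{PaSh} predicted that $\delta_1=1/2$. This is the first case of a conjecture of Judge, Keith, and Zanello.

\begin{conjecture}[\cite{JKZ}]\label{conj}
For each odd $t\ge1$, we have $\delta_t=1/2$.
\end{conjecture}

The first obstacle is to show that the odd values have positive density at all. The results of \cite{JKZ}, extended in \cite{JZ,Chen,Zan}, transfer positive density from one value of $t$ to another, but no value is known from which to start. Keith and Zanello \cite{KZ} point out that none is known among all eta-quotients either. Bella\"iche, Green, and Soundararajan \cite{BGS} proved that $p_t(n)$ is odd for $\gg_t\sqrt x/\log\log x$ integers $n\le x$. For $t=1$, Wang \cite{Wang} recently obtained $\gg x^{3/4}/(\log x\log\log x)$ values of each parity; we refer to that paper for the history. Other moduli are no easier. Newman \cite{New} conjectured that $p(n)$ falls infinitely often in every residue class modulo every integer, and this is open already for the class $0$ modulo $3$.

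In this paper we reach the conjectured order of magnitude, $x$, for almost all $t$. Notice that the parities of $p_t(0),\dots,p_t(x)$ depend only on $t$ modulo the least power of 2 exceeding $x$. So, up to $x$, there are only about $x$ multipartition functions modulo 2. Our main theorem says that nearly all of them take each parity a positive proportion of the time, and it holds for every modulus.

\begin{theorem}\label{main}
Let $M\ge2$ have $\omega$ distinct prime factors, and let $\varepsilon>0$. There exist $c>0$ and $x_0$ with the following property. If $x\ge x_0$ and $I$ is a finite set of at least $x^\omega$ consecutive integers, then all but at most $\varepsilon|I|$ of the $t\in I$ satisfy
$$\#\{n\le x:\ p_t(n)\equiv a\pmod M\}\ge cx\qquad\text{for every integer }a.$$
\end{theorem}

There is also a version in which $t$ is fixed and $x\to\infty$. Since $P^t=\sum_m\binom tm(P-1)^m$, the residue of $p_t(n)$ modulo $M$ is defined for every $t$ in $\Z_M=\prod_{\ell\mid M}\Z_\ell$, where $\Z_\ell$ is the ring of $\ell$-adic integers. We give $\Z_M$ its Haar probability measure.

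\begin{theorem}\label{adic}
Let $M\ge2$. For almost every $t\in\Z_M$ and every integer $a$,
$$\liminf_{x\to\infty}\ \frac1{\log x}\sum_{\substack{1\le n\le x\\ p_t(n)\equiv a\ (\mathrm{mod}\ M)}}\frac1n\ >0.$$
In particular, for almost every odd $t\in\Z_2$, the odd values and the even values of $p_t(n)$ both have positive upper density, and $0<\delta_t<1$ if $\delta_t$ exists.
\end{theorem}

Thus the analog of Newman's conjecture holds, in a positive density form, for almost every exponent. When more factors are allowed, we also recover the constant $1/2$.

\begin{theorem}\label{eta}
Let $\ell$ be a prime and $\varepsilon>0$. There exist $D_0$ and $x_0$ with the following property. For $D\ge D_0$ and $x\ge x_0$, the vectors $(t_1,\dots,t_D)\in\Z^D$ for which the eta-quotient $\prod_{d=1}^DP(q^d)^{t_d}=\sum_n c(n)q^n$ satisfies
$$\Big|\#\{0\le n\le x:\ c(n)\equiv a\pmod\ell\}-\frac x\ell\Big|\le\varepsilon x\qquad\text{for every integer }a$$
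form a periodic set of density at least $1-\varepsilon$.
\end{theorem}

(Here the number $D$ of exponents does not need to grow with $x$.)

We know of no earlier positive density result for these families, even on average. Let us also be clear about what is not proved. The exceptional set in Theorem \ref{main} depends on $x$, and $\Z$ has measure zero in $\Z_2$, so we obtain nothing new for $p(n)$ or for any other single integer $t$. Exceptions do exist: for each negative integer $t$, a theorem of Serre \cite{Serre} implies that $\delta_t=0$. Nor do we obtain the constant $1/2$ for the one-parameter family $P^t$.

The theorems are not instances of a general fact about powers of a series. If $P$ is replaced by $1+q$, then only $3^J$ of the $4^J$ pairs with $0\le t,n<2^J$ give an odd coefficient.

All three theorems follow from one estimate, whose proof occupies most of the paper. Fix a prime $\ell$, and let $K=\F_\ell((q))$. For $g\in K$, let $[q^n]g$ be the coefficient of $q^n$, and let $\ord g$ be the least exponent that occurs, with $\ord0=\infty$. For $j\ge0$ and $(t,r)\in\Z_\ell^2$, set
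$$w_j^g(t,r)=\min\{n\in\Z:\ n\equiv r\ (\mathrm{mod}\ \ell^j),\ [q^n]\,gP^t\ne0\},$$
where $\min\emptyset=\infty$. We omit $g$ from the notation when it is clear. Unless otherwise stated, $\Pr$ and $\E$ refer to Haar measure on the pairs $(t,r)$.

\begin{theorem}\label{tech}
For all $g\in K$, all real $V$, and all integers $J\ge B\ge1$,
$$\Pr\big[w^g_B<V\ \text{ and }\ w^g_J\ge V+\ell^{J+B}\big]\ll B^{-2},$$
where the implied constant depends only on $\ell$.
\end{theorem}

The point is that the bound does not depend on $J$. To see how positive density arises, take $\ell=2$ and $g=1$. The pairs with $t$ odd and $r$ even have measure $1/4$, and we will see in (\ref{alive}) that they satisfy $w_B\le2^{15B}$. Fix $B$ so that the bound in Theorem \ref{tech} is at most $1/8$. Then, for a constant $C$ and all $J\ge B$, at least half of these pairs have $w_J\le C2^J$. Different classes $r$ modulo $2^J$ give different exponents $w_J$. Hence, on average over odd $t$, at least $2^J/4$ integers $n\le C2^J$ have $p_t(n)$ odd.

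The proof of Theorem \ref{tech} treats the conditions $w_j^g(t,r)=\infty$ as linear equations in $g$, whose minors are modular forms. In Section 2 we show that these equations have a large group of symmetries, and that every approximate solution is close to an exact one. The symmetries extend to minors the principle that a congruence on one progression propagates to its whole square class, which Radu \cite{Radu} used to prove Subbarao's conjecture. They force the set where $w_j<\infty$ to contain lines in a positive proportion of all directions. In Section 3 we exploit this by C\'ordoba's second moment argument for Kakeya sets (\cite{Cor}; see \cite{HW} for rings of residues), together with a separation of frequencies as in the high-low method \cite{GSW}. We then iterate along the base $\ell$ digits of $t$ and $r$. Reading the coefficients of the powers of a series digit by digit is a standard device for algebraic series; see \cite{ADKK}. Section 4 contains the proofs of Theorems \ref{main}, \ref{adic}, and \ref{eta}.

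\section{Modular form arguments}

In this section and the next, $\ell$ is fixed, implied constants depend only on $\ell$, and series are reduced modulo $\ell$ unless we say otherwise. A \emph{cell of level $j$} is a coset of $\ell^j\Z_\ell^2$ in $\Z_\ell^2$. We identify these cells with the points of $(\Z/\ell^j\Z)^2$, and write $\E_j$ for the operator that averages a function over each of them.

We have $P(q)^{\ell^jt}=P(q^{\ell^j})^t\in1+q^{\ell^j}\F_\ell[[q^{\ell^j}]]$. It follows that $w_j$ is constant on each cell of level $j$. Clearly,
$$\ord g=w_0\le w_1\le w_2\le\cdots.$$
The same identity lets us start afresh inside any cell. Given $0\le t_0,r_0<\ell^i$, write the terms of $gP^{t_0}$ with exponent $\equiv r_0\pmod{\ell^i}$ as $q^{r_0}g^*(q^{\ell^i})$, where $g^*\in K$. Then
\begin{equation}\label{restart}
w^g_{i+j}(t_0+\ell^it,\ r_0+\ell^ir)=r_0+\ell^i\,w_j^{g^*}(t,r)\qquad(j\ge0).
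\end{equation}
We have no control over $g^*$, which is why all our estimates must be uniform in $g$.

We need two standard facts on modular forms. Neither requires the level to be prime to $\ell$.

\begin{theorem}\label{known}
Let $G$ be a cusp form of weight $k\ge2$ for $\Gamma_1(N)$, with $q$-expansion in $\Z[[q]]$.

{\rm (a) (Sturm \cite{Sturm})} If $G\not\equiv0\pmod\ell$, then its reduction modulo $\ell$ has order at most $\frac k{12}[\mathrm{SL}_2(\Z):\Gamma_1(N)]\le kN^2/12$.

{\rm (b) (\cite{DI}, Proposition 12.3.11)} For every $\gamma\in\Gamma_0(N)$, the $q$-expansion of $G|_k\gamma$ is also in $\Z[[q]]$.
\end{theorem}

Applying (b) to $G/\ell$, and then with $\gamma^{-1}$ in place of $\gamma$, we see that $G\equiv0\pmod\ell$ if and only if $G|_k\gamma\equiv0\pmod\ell$.

For the rest of this section, let $Q=\ell^j$ with $j\ge1$. For $f\in K$, denote by $f_{[r]}$ the sum of the terms of $f$ with exponent $\equiv r\pmod Q$. Write $24=\kappa\kappa'$, where $\kappa$ is the largest power of $\ell$ dividing 24. Represent each class $t$ modulo $Q$ by the integer $t=-\kappa's$ with $1\le s\le Q$. Let $\mathbf M$ be the matrix with rows indexed by $(t,r)\in(\Z/Q\Z)^2$, columns indexed by $i\in\Z/Q\Z$, and entries
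$$\mathbf M_{(t,r),i}=(P^t)_{[r-i]}\in\F_\ell[[q]].$$
For $\nu\in\ell\Z$, define a permutation of the rows by
$$\sigma_\nu(t,r)=\big(t,\ (1+24\nu)r-\nu t\big).$$

\begin{lemma}\label{minors}
Every nonzero minor of $\mathbf M$ has order at most $Q^{15}$. For $\nu\in\ell\Z$, the minor with rows $Z$ and columns $I$ vanishes if and only if the minor with rows $\sigma_\nu(Z)$ and columns $(1+24\nu)I$ does.
\end{lemma}

\begin{proof}
Put $N=\kappa Q$. Let $f$ be a cusp form of level one, with $q=e^{2\pi iz}$. The part of $f$ with exponents $\equiv b\pmod N$ is
$$f_b(z)=\frac1N\sum_{a\bmod N}e^{-2\pi iab/N}f(z+a/N).$$
For $\gamma=\left(\begin{smallmatrix}\alpha&*\\ *&d\end{smallmatrix}\right)\in\Gamma_0(N^2)$, the congruence $\alpha d\equiv1\pmod N$ gives
$$\begin{pmatrix}1&a/N\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-d^2a/N\\0&1\end{pmatrix}\in\mathrm{SL}_2(\Z).$$
So $\gamma$ takes $f(z+a/N)$ to $f(z+d^2a/N)$, and hence
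\begin{equation}\label{square}
f_b|\gamma=f_{\alpha^2b}.
\end{equation}
In particular, $f_b$ is a cusp form for $\Gamma_1(N^2)$.

We apply this to the powers of $\Delta=qP^{-24}$. For $t=-\kappa's$ we have $\Delta^s\equiv q^sP(q^\kappa)^t\pmod\ell$, and thus
$$(\Delta^s)_{s+\kappa(r-i)}\equiv q^s\,\mathbf M_{(t,r),i}(q^\kappa)\pmod\ell.$$
Let $m(q)$ be the minor with rows $Z$ and columns $I$, and let $G$ be the corresponding determinant of the forms on the left-hand side. Let $S\le Q^2$ be the sum of the values of $s$ over the rows in $Z$. Then $G$ is a cusp form of weight $12S$ for $\Gamma_1(N^2)$ with integer coefficients, and $G\equiv q^Sm(q^\kappa)\pmod \ell$. If $m\ne0$, Sturm's bound gives $\kappa\ord m\le SN^4$. Since $\kappa\le8$, we get $\ord m\le\kappa^3Q^6\le Q^{15}$.

Now $u=1+24\nu$ is congruent to 1 modulo $\ell$ and modulo 8, so it is a square in $\Z_\ell^\times$. Choose $\gamma$ as above with $\alpha^2\equiv u\pmod N$. We have
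$$u\big(s+\kappa(r-i)\big)=s+\kappa\big((ur-\nu t)-ui\big).$$
By (\ref{square}), $G|\gamma$ is therefore, up to sign, the determinant attached to the rows $\sigma_\nu(Z)$ and the columns $uI$. The second claim follows from Theorem \ref{known}(b).
\end{proof}

The $1\times1$ minors already give some information. For $e\ge1$, let
$$\Omega_e=\{(t,r)\in\Z_\ell^2:\ \ell^e\nmid t,\ \ell^e\mid r\}.$$
If $(t,r)\in\Omega_e$, then $-r/t\in\ell\Z_\ell$, so $(t,r)\equiv\sigma_\nu(t,0)\pmod Q$ for some $\nu\in\ell\Z$. As $(P^t)_{[0]}\ne0$, the lemma shows that
\begin{equation}\label{alive}
w_j^1\le\ell^{15j}\quad\text{on }\Omega_e,\qquad\text{for all }j\ge1.
\end{equation}
Here the superscript means $g=1$. The larger minors give the following.

\begin{lemma}\label{exact}
Let $g\in K$.

{\rm (a)} If $g\ne0$ and $\nu\in\ell\Z$, there is a nonzero $g_\nu\in K$ such that $w_j^{g_\nu}(\sigma_\nu(t,r))=\infty$ whenever $w_j^g(t,r)=\infty$.

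{\rm (b)} For each real $V$, there is $g'\in K$ with $\ord(g-g')\ge V$, such that $w_j^{g'}(t,r)=\infty$ whenever $w_j^g(t,r)\ge V+Q^{15}$.
\end{lemma}

\begin{proof}
Let $\mathbf g$ be the column vector $(g_{[i]})_i$. The entry $(t,r)$ of $\mathbf M\mathbf g$ is $(gP^t)_{[r]}$, whose order is $w^g_j(t,r)$. For any $\mathbf v=(v_i)\in K^Q$, put $\bar v=\sum_i(v_i)_{[i]}$. The part of the entry $(t,r)$ of $\mathbf M\mathbf v$ with exponents $\equiv r\pmod Q$ is $(\bar vP^t)_{[r]}$. So if that entry is zero, then $w_j^{\bar v}(t,r)=\infty$.

(a) Let $Z$ be the set where $w_j^g=\infty$. The rows in $Z$ annihilate $\mathbf g\neq0$, so they have rank less than $Q$. By Lemma \ref{minors} the same is true of the rows in $\sigma_\nu(Z)$, which therefore annihilate some $\mathbf v\ne0$. After multiplying $\mathbf v$ by a power of $q$, we have $\bar v\ne0$. Take $g_\nu=\bar v$.

(b) Let $Z$ be the set where $w_j^g\ge V+Q^{15}$, which we may assume is nonempty. Among the rows in $Z$, choose a nonsingular square submatrix of maximal size, with rows $Z'$ and columns $I$. By Cramer's rule and Lemma \ref{minors}, the entries of its inverse have order at least $-Q^{15}$. Hence there is a vector $\mathbf v$, supported on $I$ and with entries of order at least $V$, such that the rows in $Z'$ annihilate $\mathbf g-\mathbf v$. These rows span all the rows in $Z$. Take $g'=g-\bar v$.
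\end{proof}

\section{Kakeya arguments}

In this section we prove Theorem \ref{tech}. For $h\ge0$, let
$$\rho(h)=\min_{\ord f=0}\ \E\,\#\{0\le i<\ell^h:\ [q^i]fP^t\ne0\},$$
where $f$ ranges over $K$. Notice that $\rho(h)\ge1$. We will first show that $\rho(h)$ is not much smaller than $\ell^h$, and then feed this back into the next lemma to obtain a bound that can be summed over all levels.

\begin{lemma}\label{kakeya}
Let $g\ne0$, $j\ge1$, and $H=\ell^h$ with $0\le2h\le j$. There is a function $\Phi\ge0$ on $\Z_\ell^2$, constant on cells of level $j$ and zero wherever $w_j^g=\infty$, such that
$$\E\Phi\ge\rho(h)/\ell,\qquad\E\Phi^2\le2H^2+(j+1)H,\qquad\E(\Phi-\E_{2h}\Phi)^2\le(j+1)H.$$
\end{lemma}

\begin{proof}
Put $Q=\ell^j$ and work in $(\Z/Q\Z)^2$. Let $\nu$ run over the multiples of $\ell$ in $[0,Q)$. Write $u=1+24\nu$, take $g_\nu$ from Lemma \ref{exact}(a), and let $n_\nu=\ord g_\nu$. Define $A_\nu$ as the set of $(t,r)$ such that
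$$ur-\nu t\equiv n_\nu+i\pmod Q\qquad\text{for some }0\le i<H\text{ with }[q^{n_\nu+i}]g_\nu P^t\ne0.$$
Thus $A_\nu$ is contained in $H$ parallel lines. For $(t,r)\in A_\nu$ we have $w_j^{g_\nu}(\sigma_\nu(t,r))<\infty$, and so $w_j^g(t,r)<\infty$. Set $\Phi=\sum_\nu\mathbf 1_{A_\nu}$. There are $Q/\ell$ values of $\nu$ and $|A_\nu|\ge Q\rho(h)$, which proves the first inequality.

Consider two values $\nu,\nu'$, with $u'=1+24\nu'$ and $d=\gcd(\nu-\nu',Q)$. Since $u'\nu-u\nu'=\nu-\nu'$, eliminating $r$ shows that a point of $A_\nu\cap A_{\nu'}$ satisfies
$$(\nu-\nu')t\equiv u(n_{\nu'}+i')-u'(n_\nu+i)\pmod Q$$
for some $0\le i,i'<H$. Given $i$, this determines $i'$ modulo $d$. Given $i$ and $i'$, there are at most $d$ values of $t$, and each determines $r$. Hence
\begin{equation}\label{meet}
|A_\nu\cap A_{\nu'}|\le H\max(d,H).
\end{equation}
Each $d\mid Q$ arises from at most $Q^2/d$ pairs $(\nu,\nu')$. Therefore
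$$\E\Phi^2\le\sum_{d\mid Q}H\max(1,H/d)\le2H^2+(j+1)H.$$

For the last inequality, put $f_\nu=\mathbf 1_{A_\nu}-\E_{2h}\mathbf 1_{A_\nu}$. For $i<H$, the coefficient $[q^{n_\nu+i}]g_\nu P^t$ depends only on $t$ modulo $H$. So $A_\nu$, and with it $f_\nu$, is invariant under translation by $H(u,\nu)$.

Suppose that $d<H$. The vectors $(u,\nu)$ and $(u',\nu')$ have determinant $\nu'-\nu$, so the group generated by $H(u,\nu)$ and $H(u',\nu')$ contains $H^2(\Z/Q\Z)^2$. Averaging $f_\nu$ over the multiples of $H(u',\nu')$ is the same as averaging it over this whole group, and the result is zero because $\E_{2h}f_\nu=0$. Since $f_{\nu'}$ is invariant under those multiples, $\E f_\nu f_{\nu'}=0$.

If instead $d\ge H$, then (\ref{meet}) gives
$$\E f_\nu f_{\nu'}=\E\,\mathbf 1_{A_\nu}\mathbf 1_{A_{\nu'}}-\E\big(\E_{2h}\mathbf 1_{A_\nu}\cdot\E_{2h}\mathbf 1_{A_{\nu'}}\big)\le Hd/Q^2.$$
Each such $d$ thus contributes at most $H$ to $\E(\sum_\nu f_\nu)^2$.
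\end{proof}

\begin{lemma}\label{rho}
We have $\rho(h)\gg\ell^{19h/20}$.
\end{lemma}

\begin{proof}
Fix $Q=\ell^j$ so large that $\theta=1/(\ell^2(j+3))$ satisfies $\theta\ge Q^{-1/20}$. By Lemma \ref{kakeya} with $h=0$ and the Cauchy--Schwarz inequality, every nonzero $g$ satisfies
$$\Pr[w_j^g<\infty]\ge(\E\Phi)^2/\E\Phi^2\ge\theta.$$
Apply this to the series $g'$ given by Lemma \ref{exact}(b) with $V=\ord g+1$, which is nonzero. We obtain
$$\Pr[w_j^g\le\ord g+Q^{15}]\ge\theta\qquad\text{for every }g\ne0.$$
By (\ref{restart}), on each cell of level $aj$ where $w_{aj}$ is finite, the inequality $w_{(a+1)j}\le w_{aj}+Q^{a+15}$ holds with conditional probability at least $\theta$. Starting from any $f$ of order zero and taking $a=0,\dots,m-1$, we get
$$\Pr[w^f_{mj}<Q^{m+15}]\ge\theta^m.$$
For a given $t$, different classes $r$ modulo $Q^m$ give different nonzero coefficients of $fP^t$. So $\rho(h)\ge(\theta Q)^m\ge Q^{19m/20}$ whenever $\ell^h\ge Q^{m+15}$. The lemma follows by taking $m$ as large as possible.
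\end{proof}

We can now show that a progression rarely vanishes for the first time at a high level.

\begin{proposition}\label{late}
For all $g\in K$ and $j\ge1$, we have $\Pr[w_j^g<\infty,\ w_{2j}^g=\infty]\ll j^{-3}$.
\end{proposition}

\begin{proof}
We may assume that $j$ is large. Choose $H=\ell^h$ with $j^5\le H<\ell j^5$, so that $2h\le j$.

Let $g^*\ne0$ and $j\le j'\le2j$, and take $\Phi$ from Lemma \ref{kakeya} for $g^*$ at level $j'$. Then $\E\Phi\gg H^{19/20}$ by Lemma \ref{rho}, and $\E\Phi^2\ll H^2$. Let $\mathcal G$ be the set where $\E_{2h}\Phi\ge\frac12\E\Phi$. It is a union of cells of level $2h$, and $\E(\Phi\mathbf 1_{\mathcal G})\ge\frac12\E\Phi$. By Cauchy--Schwarz,
$$\Pr[\mathcal G]\ge\frac{(\E\Phi)^2}{4\,\E\Phi^2}\gg H^{-1/10}\gg j^{-1/2}.$$
At a point of $\mathcal G$ where $w_{j'}^{g^*}=\infty$, we have $\Phi=0$, and so $|\Phi-\E_{2h}\Phi|\ge\frac12\E\Phi$. Hence
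$$\Pr\big[\mathcal G\cap\{w_{j'}^{g^*}=\infty\}\big]\le\frac{4(j'+1)H}{(\E\Phi)^2}\ll jH^{-9/10}\ll j^{-7/2}\ll j^{-3}\Pr[\mathcal G].$$

Now return to $g$, and apply this through (\ref{restart}) with $j'=2j-i$. We find that every cell $\mathcal C$ of level $i\le j$ on which $w_i<\infty$ contains a union $\mathcal G(\mathcal C)$ of cells of level $i+2h$ such that
$$\Pr[\mathcal G(\mathcal C)]\ge c_1j^{-1/2}\Pr[\mathcal C],\qquad\Pr[\mathcal G(\mathcal C)\cap\{w_{2j}=\infty\}]\ll j^{-3}\Pr[\mathcal G(\mathcal C)],$$
where $c_1>0$ depends only on $\ell$.

Let $m=\lfloor j/(2h)\rfloor$ and $U_0=\Z_\ell^2$. For $a<m$, suppose that $U_a$ is a union of cells of level $2ha$. Discard those cells on which $w_{2ha}=\infty$, remove $\mathcal G(\mathcal C)$ from each remaining cell $\mathcal C$, and call the result $U_{a+1}$. On the discarded cells, $w_j=\infty$. The removed sets $\mathcal G(\mathcal C)$ are pairwise disjoint, so together they meet $\{w_{2j}=\infty\}$ in measure $\ll j^{-3}$. Finally, since $m\gg j/\log j$,
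$$\Pr[U_m]\le(1-c_1j^{-1/2})^m\ll j^{-3}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Let $h\ge1$, and take $g'$ from Lemma \ref{exact}(b) at level $2h$. The series $gP^t$ and $g'P^t$ agree in all exponents below $V$, so $w_h^g<V$ implies $w_h^{g'}<\infty$. Since $w_{h+1}^g\le w_{2h}^g$, the inequality $w_{h+1}^g\ge V+\ell^{30h}$ implies $w_{2h}^{g'}=\infty$. Proposition \ref{late}, applied to $g'$, therefore gives
$$\Pr[w_h^g<V,\ w_{h+1}^g\ge V+\ell^{30h}]\ll h^{-3}$$
for all $g$ and $V$. By (\ref{restart}), for $1\le h\le i$, every real $V$, and every cell $\mathcal C$ of level $i-h$,
\begin{equation}\label{step}
\Pr\big[w_i<V,\ w_{i+1}\ge V+\ell^{i+29h}\ \big|\ \mathcal C\big]\ll h^{-3}.
\end{equation}

We may assume that $B\ge60$. For $B\le i<J$, define
\begin{equation}\label{thresholds}
h_i=\min\Big(i,\Big\lfloor\frac{J-i+B}{60}\Big\rfloor\Big),\qquad V_{i+1}=V_i+\ell^{i+29h_i},
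\end{equation}
starting from $V_B=V$. The total increase is
$$V_J-V\le\sum_{i<J}\ell^{\,i+(J-i+B)/2}\le3\ell^{J+B/2}\le\ell^{J+B}.$$
So if $w_B<V$ and $w_J\ge V+\ell^{J+B}$, there is an $i$ with $w_i<V_i$ and $w_{i+1}\ge V_{i+1}$. By (\ref{step}), the probability of this is
$$\ll\sum_{B\le i<J}h_i^{-3}\ll\sum_{i\ge B}i^{-3}+\sum_{d\ge1}(d+B)^{-3}\ll B^{-2}.$$
\end{proof}

\section{Proofs of the density theorems}

We need two more lemmas, both for a single prime $\ell$. The first is the form of Theorem \ref{tech} that we use for $g=1$.

\begin{lemma}\label{tight}
Let $e\ge1$ and $\beta>0$. There is $C\ge1$ with the following property. Let $\xi_J(t)$ be the measure of the set of $r\in\Z_\ell$ such that $(t,r)\in\Omega_e$ and $w^1_J(t,r)>C\ell^J$. Then $\E\xi_J\le\beta$ for all large $J$, and
$$\limsup_{N\to\infty}\frac1N\sum_{J\le N}\xi_J(t)\le\beta\qquad\text{for almost every }t\in\Z_\ell.$$
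\end{lemma}

\begin{proof}
Let $B\ge60$ and $C=2+\ell^B$, and let $J$ be large in terms of $B$. Put $i_0=\lfloor J/15\rfloor$. By (\ref{alive}), $w_{i_0}<2\ell^J$ on $\Omega_e$. Use the recursion (\ref{thresholds}) for $i_0\le i<J$, now starting from $V_{i_0}=2\ell^J$. Then $V_J\le C\ell^J$. In this range $h_i=h(d)$, where $d=J-i$ and $h(d)=\lfloor(d+B)/60\rfloor$.

Let $\chi_{J,d}$ be the indicator function of $\{w_i<V_i,\ w_{i+1}\ge V_{i+1}\}$, and set it equal to zero when $J$ or $d$ is outside the range above. Then $\xi_J(t)$ is at most the average over $r$ of $\sum_d\chi_{J,d}$. By (\ref{step}), $\E_{i-h(d)}\chi_{J,d}\ll h(d)^{-3}$ everywhere. Hence $\E\xi_J\ll B^{-2}$.

Put $X_{J,d}=\chi_{J,d}-\E_{i-h(d)}\chi_{J,d}$. This function is constant on cells of level $i+1$, has mean zero on cells of level $i-h(d)$, and satisfies $\E X_{J,d}^2\ll h(d)^{-3}$. Thus $X_{J,d}$ and $X_{J',d}$ are orthogonal when $|J-J'|>h(d)$, and
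$$\Big\|\sum_{d\le N}\sum_{J\le N}X_{J,d}\Big\|_2\ll\sum_{d\le N}\big(Nh(d)^{-2}\big)^{1/2}\ll\sqrt N\log N.$$
Averaging over $r$ does not increase the $L^2$ norm. Therefore
$$\sum_{J\le N}\xi_J(t)\le O(NB^{-2})+O_B(1)+R_N(t),\qquad\|R_N\|_2\ll\sqrt N\log N.$$
The sum of $\|R_N/N\|_2^2$ over the powers of two $N$ converges, so $R_N(t)=o(N)$ along that sequence, for almost every $t$. Since $\xi_J\ge0$, passing to all $N$ costs only a factor of 2. It remains to take $B$ large.
\end{proof}

The second lemma turns nonzero coefficients modulo $\ell$ into prescribed residues modulo $\ell^k$.

\begin{lemma}\label{digits}
Let $Y$ be a power of $\ell$, let $Y\le n<2Y$, and let $k\ge1$.

{\rm (a)} The residue of $p_t(n)$ modulo $\ell^k$ depends only on $t$ modulo $\ell^kY$.

{\rm (b)} Suppose that $Y=\ell^{J+b}$ with $J,b\ge0$, and that $w_J^1(t_0,n)\le n-Y$. If $t$ is chosen uniformly from $t_0+\ell^J\Z_\ell$, then $p_t(n)$ takes each value modulo $\ell^k$ with probability at least $\ell^{-b-k}$.
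\end{lemma}

\begin{proof}
We first work over $\Z_\ell$. Let $T$ be $\ell^vY$ times a unit, with $v\ge0$. For $0<m<2Y$ with $m\ne Y$, the number $\binom Tm=\frac Tm\binom{T-1}{m-1}$ is divisible by $\ell^{v+1}$. On the other hand, $\binom TY=\frac TY\prod_{0<i<Y}\frac{T-i}i$ has valuation exactly $v$. Since $(P-1)^Y\equiv q^Y$ modulo $(\ell,q^{2Y})$, the binomial series gives
\begin{equation}\label{binomial}
P^T\equiv1+\binom TYq^Y\pmod{\ell^{v+1},\ q^{2Y}}.
\end{equation}
This proves (a). It also shows that $p_t(n-Y)$ modulo $\ell$ depends only on $t$ modulo $Y$. If this residue is nonzero, then by (\ref{binomial}) the difference $p_{t+Y\tau}(n)-p_{t+Y\tau'}(n)$ has the same valuation as $\tau-\tau'$. So $\tau\mapsto p_{t+Y\tau}(n)$ permutes the residues modulo $\ell^k$.

To prove (b), it is now enough to find one of the $\ell^b$ classes $t\equiv t_0\pmod{\ell^J}$ modulo $Y$ for which $\ell\nmid p_t(n-Y)$. Write $n-Y=w^1_J(t_0,n)+\ell^Ji$, with $i\ge0$. Modulo $\ell$, we have
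$$p_{t_0+\ell^J\tau}(n-Y)=[q^i]fP^\tau,$$
for a series $f$ of order zero that does not depend on $\tau$. The $i$-th finite difference of the right-hand side with respect to $\tau$ is $[q^i]fP^\tau(P-1)^i=f(0)\ne0$. So the right-hand side is nonzero for some $\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{adic}]
Here $\ell$ runs over the primes dividing $M$, and $t$ is a random element of $\Z_M$, whose components are independent. Replacing $M$ by a multiple, we may assume that $M=\prod\ell^k$. Fix $a$ and $\varepsilon>0$. Choose $e$ with $\sum\ell^{-e}\le\varepsilon$, and put $L=\prod\ell^e$. Call $t$ \emph{admissible} if $\ell^e\nmid t$ for every $\ell$. This fails with probability at most $\varepsilon$.

We first choose scales that suit all the primes at once. A linear flow on a torus returns to each neighborhood of the origin with bounded gaps. Hence the real numbers lying within $\frac12\log\frac32$ of a multiple of $\log\ell$, for every $\ell$, have bounded gaps. It follows that there are a constant $\Gamma=\Gamma(M)$, numbers $1\le y_1<y_2<\cdots$ with $2\le y_{s+1}/y_s\le\Gamma$, and powers $Y_{\ell,s}$ of $\ell$ with
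$$y_s\le Y_{\ell,s}\le\tfrac32y_s.$$
For each $\ell$, the $Y_{\ell,s}$ are strictly increasing in $s$, and $\log Y_{\ell,s}\ll_M s$. Let $I_s$ be the set of multiples of $L$ in $[\frac74y_s,2y_s)$. These sets are disjoint. We consider only large $s$, so that $|I_s|\ge y_s/(8L)$.

Let $\beta>0$ be small in terms of $M$, $e$, and $\varepsilon$, and let $C$ be valid in Lemma \ref{tight} for every $\ell$. Choose $b$ with $2^b\ge6C$, and define
$$Q_{\ell,s}=\ell^{J(\ell,s)}=Y_{\ell,s}/\ell^b.$$
For $n\in I_s$, we then have
\begin{equation}\label{room}
CQ_{\ell,s}\le y_s/4\le n-Y_{\ell,s}<Y_{\ell,s}.
\end{equation}
Let $\mathcal F_s$ be the $\sigma$-algebra generated by the residues of $t$ modulo the $Q_{\ell,s}$.

Say that $n\in I_s$ is \emph{ready} if, for every $\ell$, the function $w^1_{J(\ell,s)}$ attached to that prime is at most $CQ_{\ell,s}$ at $(t,n)$. Say that $s$ is \emph{ready} if at least half of $I_s$ is. These events belong to $\mathcal F_s$. A class modulo $Q_{\ell,s}$ contains at most $y_s/(2Q_{\ell,s})$ elements of $I_s$. So, for admissible $t$, the proportion of $I_s$ that is not ready is at most $4L\sum_\ell\xi_{J(\ell,s)}(t)$. By Lemma \ref{tight} and Markov's inequality, if $\beta$ is small enough then:
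\begin{enumerate}
\item[(i)] for each large $s$, the probability that $t$ is admissible and $s$ is not ready is at most $\varepsilon$;
\item[(ii)] for almost every admissible $t$, the ready $s$ have lower density at least $1/2$.
\end{enumerate}
For (ii), we used that $J(\ell,s)$ is strictly increasing in $s$ and is $\ll_M s$.

Put $\lambda=\frac14\prod\ell^{-b-k}$. By (\ref{room}) and Lemma \ref{digits}(b), each ready $n$ satisfies $p_t(n)\equiv a\pmod M$ with probability at least $4\lambda$, conditionally on $\mathcal F_s$. Call $s$ \emph{successful} if this congruence holds for at least $\lambda|I_s|$ elements of $I_s$. When $s$ is ready, the proportion of $I_s$ on which it holds has conditional mean at least $2\lambda$. Hence
\begin{equation}\label{success}
\Pr[s\text{ is successful}\mid\mathcal F_s]\ge\lambda\qquad\text{whenever $s$ is ready.}
\end{equation}
Let $R=b+k$. Since $Q_{\ell,s+R}\ge\ell^kY_{\ell,s}$, Lemma \ref{digits}(a) shows that the event that $s$ is successful belongs to $\mathcal F_{s+R}$.

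We can now prove Theorem \ref{adic}. Along each residue class of $s$ modulo $R$, the variables
$$\mathbf 1_{\{s\text{ is successful}\}}-\Pr[s\text{ is successful}\mid\mathcal F_s]$$
are bounded martingale differences, so their averages tend to zero almost surely. By (ii) and (\ref{success}), for almost every admissible $t$, the successful $s$ have lower density at least $\lambda/2$. Each of them contributes at least $\lambda/(16L)$ to the sum in Theorem \ref{adic}, and $I_s\subseteq[1,x]$ for all $s$ up to a constant multiple of $\log x$. The lower limit is therefore positive. Letting $\varepsilon\to0$ completes the proof.

For Theorem \ref{main}, choose $m$ with $(1-\lambda)^{m/2}\le\varepsilon$. Given a large $x$, let $s^*$ be the largest index with $2My_{s^*}\le x$, and consider the $m$ indices
$$s^*-(m-1)R,\ \dots,\ s^*-R,\ s^*.$$
By (i), the probability that $t$ is admissible and more than half of them are not ready is at most $2\varepsilon$. Applying (\ref{success}) to these indices in turn, we see that the probability that at least half are ready and none is successful is at most $(1-\lambda)^{m/2}$. So, with probability at least $1-4\varepsilon$, one of them is successful. In that case,
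$$\#\{n\le x:\ p_t(n)\equiv a\pmod M\}\ge\frac{\lambda x}{16LM\Gamma^{mR}}.$$

Whether one of these indices is successful depends only on $t$ modulo $\prod\ell^kY_{\ell,s^*}\le x^\omega$. Hence at most $8\varepsilon|I|$ integers $t\in I$ have no successful index. The theorem follows by summing over the $M$ residues $a$ and rescaling $\varepsilon$.
\end{proof}

\begin{remark}
There is also a bound valid at every large $x$. Take $g=1$, $B=\lceil J^{2/3}\rceil$, and $V=\ell^J$ in Theorem \ref{tech}. By (\ref{alive}), for large $J$ the subset of $\Omega_e$ where $w_J\ge2\ell^{J+B}$ has measure $\ll J^{-4/3}$, which is summable. So, for almost every $t\in\Z_\ell$, there are $\gg_t\ell^J$ integers $n<2\ell^{J+B}$ with $\ell\nmid p_t(n)$. In particular, for almost every $t\in\Z_2$, the function $p_t(n)$ is odd for $x^{1-o(1)}$ integers $n\le x$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{eta}]
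The coefficients $c(n)$ modulo $\ell$, for $n\le x$, are periodic in each $t_d$ with period a power of $\ell$. We may therefore choose $\mathbf t=(t_d)$ at random in $\Z_\ell^D$. Let $F=\prod_dP(q^d)^{t_d}$, reduced modulo $\ell$. Since $P(q^d)=1+q^d+\cdots$, the map $\mathbf t\mapsto F$ is a homomorphism onto the group of series with constant term 1 modulo $q^{D+1}$. So $c(1),\dots,c(D)$ are independent and uniform in $\F_\ell$.

Let $W_j(r)$ be the least exponent $\equiv r\pmod{\ell^j}$ that occurs in $F$. This is $w_j^g(t_1,r)$, for $g=\prod_{d\ge2}P(q^d)^{t_d}$. If $D\ge B\ell^B$, then $W_B(r)>B\ell^B$ with probability at most $\ell^{-B}$. Apply Theorem \ref{tech} for each fixed $t_2,\dots,t_D$, with $V=B\ell^B+1$. With $C=B+1+\ell^B$, and with both $\mathbf t$ and $r$ random, we get
\begin{equation}\label{W}
\Pr[W_J(r)>C\ell^J]\ll B^{-2}\qquad(J\ge B).
\end{equation}

Let $R$ be a large integer, and assume also that $D\ge\ell R$. For large $x$, choose $Q=\ell^J$ with $R\le x/Q<\ell R$. Call $n\le x$ \emph{early} if $n\le W_J(n)$. By (\ref{W}), the expected number of early $n$ is $\ll(C/R+B^{-2})x$.

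Now condition on $\mathbf t$ modulo $Q$, which determines $W_J$. Then $F=F_0(q)F_1(q^Q)$, where $F_0$ is fixed and $F_1=1+\sum_{i\ge1} f_iq^i$ has the original distribution of $F$. If $n\le x$ is not early, then $n=W_J(n)+Qi$ with $1\le i\le D$. In this case $c(n)$ is a nonzero multiple of $f_i$ plus a function of $f_1,\dots,f_{i-1}$. So $c(n)$ is uniform, and two such coefficients are independent if their values of $i$ differ. Each $i$ occurs for at most $Q$ integers $n$.

Thus, among the $n\le x$ that are not early, the number with $c(n)=a$ has conditional mean exactly $1/\ell$ of the total, and conditional variance at most $(x+1)Q\ll x^2/R$. Choose $B$ large in terms of $\ell$ and $\varepsilon$, and then $R$ large in terms of $B$. The theorem follows from the inequalities of Markov and Chebyshev, with $D_0=\max(B\ell^B,\ell R)$.
\end{proof}

\end{document}
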